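\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ep}{\epsilon}
\newcommand{\hnp}{\mathcal{H}^{(k)}(n,p)}
\newcommand{\mc}{\mathrm{mc}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Large monochromatic components in random hypergraphs by a union bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bennett, DeBiasio, Dudek, and English used sparse hypergraph regularity to transfer lower bounds on the largest monochromatic component from nearly complete hypergraphs to random hypergraphs. We prove their theorem by merging small components and taking one union bound. The merging step also shows that it is enough to know the bound for complete hypergraphs.
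\end{abstract}

\section{Introduction}

A theorem of Gy\'arf\'as~\cite{G77} guarantees a monochromatic component on at least $n/(r-1)$ vertices whenever the edges of $K_n$ are colored with $r\geq 2$ colors. Bal and DeBiasio~\cite{BD17}, and independently Dudek and Pra\l{}at~\cite{DP17}, proved that only $o(n)$ is lost when $K_n$ is replaced by a random graph whose average degree tends to infinity. Bennett, DeBiasio, Dudek, and English~\cite{BDDE} then obtained a general transference theorem for $k$-uniform hypergraphs. All three results on random structures were proved with a sparse regularity lemma. In this paper we give a short elementary proof of the transference theorem.

As usual, $K_n^k$ is the complete $k$-uniform hypergraph on $[n]$, and the \emph{random hypergraph} $\hnp$ is obtained by keeping each of its edges independently with probability $p$. We write \emph{a.a.s.}\ for ``with probability tending to $1$ as $n\to\infty$''.

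\subsection{Large components}

In an edge-colored hypergraph, two vertices lie in the same \emph{component of color $i$} if they are joined by a sequence of edges of color $i$ in which consecutive edges intersect. A vertex lying in no edge of color $i$ is a component by itself. We write $\mc_r(H)$ for the largest $m$ such that every $r$-coloring of the edges of $H$ has a monochromatic component on at least $m$ vertices. The basic result for complete hypergraphs is the following.

\begin{theorem}[Gy\'arf\'as~\cite{G77}]\label{thm:gy}
If $n\geq k\geq 3$, then $\mc_k(K_n^k)=n$ and $\mc_{k+1}(K_n^k)\geq \frac{k}{k+1}n$.
\end{theorem}

Our subject is the main theorem of~\cite{BDDE}, which we state for one pair $(r,k)$ at a time.

\begin{theorem}[{\cite[Theorem 1.2]{BDDE}}]\label{thm:main}
Fix integers $k\geq 2$ and $r\geq 1$ and a real number $\varphi$. Assume that for each $\alpha^*>0$ there are $\ep^*>0$ and $t_0$ such that $\mc_r(G)\geq(\varphi-\alpha^*)t$ for every $k$-uniform hypergraph $G$ with $t\geq t_0$ vertices and at least $(1-\ep^*)\binom tk$ edges.

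If $\alpha>0$ is fixed and $pn^{k-1}\to\infty$, then a.a.s.\ $\mc_r(\hnp)\geq(\varphi-\alpha)n$.
\end{theorem}

The proof in~\cite{BDDE} verifies upper uniformity with Chernoff bounds and applies sparse weak hypergraph regularity. It then uses the assumption on the cluster hypergraph and lifts the resulting component by a lemma about regular $k$-tuples. We know of no other proof in this generality. Proofs without regularity are known for particular parameters: Bal and DeBiasio~\cite{BD24} treat $r\leq k+1$, and Liu and Yang~\cite{LY} find the order of the error term for $k=2$ and $r\in\{2,3\}$. Both papers analyze the structure of colorings with the given number of colors.

Our proof (Section~\ref{sec:random}) applies the assumption directly to hypergraphs on $n$ vertices. We show that every hypergraph violating the conclusion is contained in one of $e^{O(n)}$ fixed hypergraphs which also violate it. By the assumption, each of these misses a positive fraction of all $k$-sets, and so it contains $\hnp$ with probability $e^{-\Omega(pn^k)}$.

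The ingredients have precedents. Describing a coloring by its partitions into components goes back to Gy\'arf\'as~\cite{G77}; see also \cite{FG91} and \cite[Section 2]{BD24}. Small components are grouped together in \cite{BD24,BDDE,LY}. Liu and Yang~\cite{LY} take a union bound over splittings of bipartite graphs, and Fox and Luo~\cite{FL} take one over all vertex partitions when $pn/\log n\to\infty$. The overall plan is that of the container method~\cite{BMS,ST}, although no container theorem is needed. The point here is that all colors can be reduced to boundedly many parts without creating a large part, which makes the union bound work as soon as $pn^{k-1}$ is large.

\subsection{Nearly complete hypergraphs}

To apply Theorem~\ref{thm:main} one must verify its assumption, and Sections 4--6 of~\cite{BDDE} do so for the two bounds in Theorem~\ref{thm:gy}. Our method shortens this step as well, for all $r$ and $k$ at once. A \emph{hole of size $a$} in a $k$-uniform hypergraph $H$ is a collection of $k$ pairwise disjoint sets of $a$ vertices each, such that no edge meets all of them. Let $\alpha_k(H)$ be the largest size of a hole.

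\begin{theorem}\label{thm:holes}
Let $n\geq k\geq 2$, $r\geq 1$, and $D=k(4r)^{r+1}$. Every $k$-uniform hypergraph $H$ on $n$ vertices satisfies
\[
\mc_r(H)\geq \mc_r(K_n^k)-D\,\alpha_k(H).
\]
\end{theorem}

Bal and DeBiasio~\cite[Problem 1.2]{BD24} asked for an inequality of this form when $\alpha_k(H)/n$ is small, and proved one for $r\leq k+1$ with a much better coefficient. We prove Theorem~\ref{thm:holes} and the following consequence in Section~\ref{sec:r}.

\begin{corollary}\label{cor:all}
Let $n$, $k$, $r$, and $D$ be as in Theorem~\ref{thm:holes}.
\begin{enumerate}
\item If $G$ is a $k$-uniform hypergraph with $n$ vertices and at least $(1-\ep)\binom nk$ edges, then $\mc_r(G)\geq \mc_r(K_n^k)-D\ep^{1/k}n$.
\item If $k$ and $r$ are fixed and $d=pn^{k-1}\to\infty$, then a.a.s.
\[
\mc_r(\hnp)\geq \mc_r(K_n^k)-D\left(\frac{2k\log d}{d}\right)^{1/(k-1)}n.
\]
\end{enumerate}
\end{corollary}

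Combined with Theorem~\ref{thm:gy}, parts (i) and (ii) give Theorem 1.3 and Corollary 1.4 of~\cite{BDDE}, respectively. To make these deductions self-contained, we include a proof of Theorem~\ref{thm:gy} in Section~\ref{sec:complete}. The proof of Theorem~\ref{thm:main} uses nothing from Sections~\ref{sec:r} and~\ref{sec:complete}.

\section{Notation and definitions}

Hypergraphs are $k$-uniform with vertex set $[n]$, where $n\geq k$, and logarithms are natural.

A \emph{labeling} is a map $f=(f_1,\dots,f_r):[n]\to[q]^r$. Its \emph{blocks} are the sets $f_i^{-1}(j)$ with $i\in[r]$ and $j\in[q]$, and $b(f)$ is the size of a largest block. Let $G_f$ be the hypergraph whose edges are all the $k$-sets on which some $f_i$ is constant. If we color each edge of $G_f$ with such an index $i$, then $f_i$ is constant on every component of color $i$. Hence
\begin{equation}\label{eq:block}
\mc_r(G_f)\leq b(f).
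\end{equation}

\section{Random hypergraphs}\label{sec:random}

\subsection{Merging components}

\begin{lemma}\label{lem:merge}
For every hypergraph $H$ and all positive integers $r$ and $q$, there is a labeling $f:[n]\to[q]^r$ with $H\subseteq G_f$ and $b(f)\leq\max\{\mc_r(H),\,2n/q\}$.
\end{lemma}

\begin{proof}
Take an $r$-coloring of $H$ whose monochromatic components have at most $\mc_r(H)$ vertices. For each color $i$, start with the partition of $[n]$ into components of color $i$, and as long as there are more than $q$ parts, merge the two smallest. By averaging, every part created in this way has at most $2n/q$ vertices. Number the final parts with distinct elements of $[q]$, and let $f_i(v)$ be the number of the part containing $v$. Then $f_i$ is constant on each edge of color $i$, so $H\subseteq G_f$.
\end{proof}

\subsection{Large components}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
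We may assume that $\alpha<\varphi$. Take $\ep^*$ and $t_0$ from the assumption with $\alpha^*=\alpha$, and fix an integer $q>2/(\varphi-\alpha)$. Let $n\geq t_0$, $m=(\varphi-\alpha)n$, and $H=\hnp$. Let $\mathcal F$ be the set of labelings $f:[n]\to[q]^r$ with $b(f)<m$. This set does not depend on $H$, and $|\mathcal F|\leq q^{rn}$.

If $\mc_r(H)<m$, then, since $2n/q<m$, Lemma~\ref{lem:merge} gives $H\subseteq G_f$ for some $f\in\mathcal F$. On the other hand, each $f\in\mathcal F$ has $\mc_r(G_f)<m$ by~\eqref{eq:block}. So the assumption, with $t=n$, shows that $G_f$ has more than $\ep^*\binom nk$ non-edges, and $H\subseteq G_f$ only if all of them are absent from $H$. Using $\binom nk\geq(n/k)^k$, we obtain
\[
\Pr(\mc_r(H)<m)\leq q^{rn}(1-p)^{\ep^*\binom nk}
\leq\exp\left(n\left(r\log q-\frac{\ep^*}{k^k}\,pn^{k-1}\right)\right)\to 0.\qedhere
\]
\end{proof}

The last display also shows that the failure probability is at most $e^{-n}$ once $pn^{k-1}$ exceeds the constant $k^k(1+r\log q)/\ep^*$.

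\section{$k$-uniform hypergraphs colored with $r$ colors}\label{sec:r}

When $H$ has no large hole, changing a few labels in Lemma~\ref{lem:merge} makes $G_f$ complete.

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
Let $a=\alpha_k(H)$. If $a=0$, then $H$ is complete, and if $Da\geq n$, the claim is trivial. So assume that $a\geq 1$ and $Da<n$. Put $q=4r$ and $L=k(a+1)q^r$, and note that
\[
L\leq 2kaq^r=\frac{Da}{2r}<\frac{n}{2r}.
\]

Let $f$ be given by Lemma~\ref{lem:merge}. Call $x\in[q]^r$ \emph{heavy} if $|f^{-1}(x)|\geq k(a+1)$. At most $L<n$ vertices have a label that is not heavy, so a heavy label exists. Give this label to all of those vertices, and call the new labeling $g$. Then every value of $g$ is heavy, and $b(g)\leq b(f)+L$.

We claim that $G_g=K_n^k$. Given a $k$-set $\{v_1,\dots,v_k\}$, greedily choose pairwise disjoint sets $X_j\subseteq f^{-1}(g(v_j))$ of size $a+1$, for $j\in[k]$. They do not form a hole, so $H$ has an edge $\{u_1,\dots,u_k\}$ with $u_j\in X_j$ for all $j$. Since $H\subseteq G_f$, some $f_i$ is constant on this edge. As $f(u_j)=g(v_j)$ for all $j$, the function $g_i$ is constant on $\{v_1,\dots,v_k\}$, which proves the claim.

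Now~\eqref{eq:block} gives
\[
\mc_r(K_n^k)\leq b(g)\leq\max\left\{\mc_r(H),\frac{n}{2r}\right\}+L.
\]
In any $r$-coloring of $K_n^k$, the $r$ monochromatic components through a fixed vertex cover $[n]$, so $\mc_r(K_n^k)\geq n/r>n/(2r)+L$. The maximum above must therefore equal $\mc_r(H)$, and the theorem follows from $L\leq Da$.
\end{proof}

It remains to bound the size of a hole. Both estimates below are standard; compare~\cite{BD24}.

\begin{proof}[Proof of Corollary~\ref{cor:all}]
A hole of size $a$ yields $a^k$ non-edges. Thus in (i) we have $\alpha_k(G)\leq\ep^{1/k}n$, and Theorem~\ref{thm:holes} applies.

For (ii), let $x=(2k\log d/d)^{1/(k-1)}n$ and $s=\lceil x\rceil$. For large $d$ we have $ps^{k-1}\geq 2k\log d$ and $s\geq n/d$. Hence the probability that $\hnp$ has a hole of size $s$ is at most
\[
\binom ns^k(1-p)^{s^k}\leq\left(\left(\frac{en}{s}\right)^k e^{-ps^{k-1}}\right)^s\leq\left(\frac ed\right)^{ks}\to 0.
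\]
So a.a.s.\ $\alpha_k(\hnp)\leq s-1<x$, and we apply Theorem~\ref{thm:holes} again.
\end{proof}

\section{Complete hypergraphs colored with $k$ or $k+1$ colors}\label{sec:complete}

Here we prove Gy\'arf\'as's theorem in the language of labelings. We claim no novelty for this section.

\begin{proof}[Proof of Theorem~\ref{thm:gy}]
Let $r\in\{k,k+1\}$. Lemma~\ref{lem:merge} with $q=2n$ gives a labeling $f$ with $G_f=K_n^k$ and $b(f)\leq\mc_r(K_n^k)$. If some $f_i$ is constant on $[n]$, we are done, so assume that none is. Below, a \emph{label} is a value taken by $f$.

The labels of any two vertices agree in at least $k-1$ coordinates. Otherwise, for each of the at most $k-2$ coordinates in which they agree, add a vertex having a different value there. Any $k$-set containing all these vertices is a non-edge of $G_f$, a contradiction.

Next, some two labels $x,y$ differ in both coordinate $1$ and coordinate $2$. Indeed, take two labels that differ in coordinate $1$. If they agree in coordinate $2$, then a label with another value in coordinate $2$ differs from one of them in both coordinates. For $r=k$ this contradicts the previous paragraph, so $\mc_k(K_n^k)=n$.

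Now let $r=k+1\geq 4$. Any two labels differ in at most two coordinates, so $x_i=y_i$ for $i\geq 3$. For $i\geq 3$, say that a label $z$ has \emph{type $i$} if $z_i\neq x_i$. Such a label must agree with each of $x$ and $y$ in one of the first two coordinates, so $(z_1,z_2)$ is $(x_1,y_2)$ or $(y_1,x_2)$. Comparing $z$ with $x$ then shows that $z$ has no other type. Labels of distinct types $i$ and $j$ therefore differ in coordinates $i$ and $j$, and so they agree in the first two coordinates. Each of the $r-2\geq 2$ types occurs, and hence all labels that have a type begin with the same pair $(c_1,c_2)$.

Put $c=(c_1,c_2,x_3,\dots,x_r)$. A label with a type differs from $c$ in exactly one coordinate. A label without a type agrees with $c$ in coordinates $3,\dots,r$. It differs in coordinate $3$ from a label of type $3$, so it differs from $c$ in at most one of the first two coordinates. Thus every vertex lies in at least $k$ of the $k+1$ blocks $f_i^{-1}(c_i)$, and $b(f)\geq\frac{k}{k+1}n$.
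\end{proof}

\section{Conclusion}

Since $\mc_r(H)\leq\mc_r(K_n^k)$ for every $H$ on $[n]$, Corollary~\ref{cor:all} shows that a.a.s.
\[
\mc_r(\hnp)=\mc_r(K_n^k)-o(n)
\]
for all fixed $r$ and $k$ whenever $pn^{k-1}\to\infty$, even where $\mc_r(K_n^k)$ is unknown. The last section of~\cite{BDDE} asks for nearly complete and random versions of the following two results.

\begin{theorem}[F\"uredi and Gy\'arf\'as~\cite{FG91}]
If $k,r\geq 2$ and $s$ is a positive integer with $r\leq 1+s+\dots+s^{k-1}$, then $\mc_r(K_n^k)\geq n/s$.
\end{theorem}

\begin{theorem}[Gy\'arf\'as and Haxell~\cite{GH09}]
Every $5$-coloring of $K_n^3$ has a monochromatic component on at least $5n/7$ vertices, and every $6$-coloring has one on at least $2n/3$ vertices.
\end{theorem}

Substituting these bounds into Corollary~\ref{cor:all} gives both versions of each.

We have not tried to optimize $D$, and we do not settle the question in~\cite{BD24} about the best constants. Our arguments retain only the vertex sets of the components, so they do not give the separate results of~\cite{BDDE} on loose cycles. It would be interesting to prove those without regularity as well.

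\end{document}
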